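\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\taskbox}[3]{%
  \par\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
  #1\\ \textbf{Input:} #2\\ \textbf{Task:} #3
  \end{minipage}}\par\medskip}

\title{Directed Steiner Trees with Multiple Roots, One Ear at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{$q$-Root Steiner Tree with Pedestal} we are given a directed graph
on $n$ vertices, a set $R$ of $q$ roots, and a set $T$ of terminals, and we
want a smallest subgraph in which every root reaches all of $R\cup T$. Such\'y
[WG 2016] solved this problem in $O(2^{2q+4|T|}\cdot n^{2q+O(1)})$ time by
refining the token game of Feldman and Ruhl [SIAM J.\ Comput.\ 2006] and its
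analysis.

We give a short, self-contained proof of this theorem, with the better running
time $O(3^{|T|}\cdot n^{2q+O(1)})$. It rests on one observation: if a minimal
strongly connected graph containing $R$ is built ear by ear, then only $2q$
vertices have to be remembered at any time. The same argument solves the
variant with a trunk in $O(3^{q+|T|}\cdot n^{2q+O(1)})$ time, which lowers the
exponent $3q+O(1)$ of Such\'y's algorithm for that variant.
\end{abstract}

\section{Introduction}

A directed Steiner problem asks for a smallest subgraph of a directed graph
that provides some prescribed connections. In \textsc{Directed Steiner Tree}
(DST) one root has to reach a set of terminals. In \textsc{Strongly Connected
Steiner Subgraph} (SCSS) all the given vertices have to reach each other.
Such\'y~\cite{Suchy16} introduced the following common generalization.

\taskbox{\textsc{$q$-Root Steiner Tree with Pedestal} ($q$-RST-P)}
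{A directed graph $G=(V,A)$, a set $R\subseteq V$ of $q\ge 1$ roots, and a set
$T\subseteq V$ of terminals.}
{Compute the least size of a set $S\subseteq V$ such that in
$G[R\cup S\cup T]$ every root reaches every vertex of $R\cup T$.}

DST is the case $q=1$ and SCSS is the case $T=\emptyset$. We write $n=|V|$.
All paths and cycles are directed, and a single vertex counts as a path and as
a strongly connected graph.

\paragraph*{Known Results}

The recurrence of Dreyfus and Wagner~\cite{DW71} solves DST in
$3^{|T|}\cdot n^{O(1)}$ time. SCSS on $q$ vertices is W[1]-hard with respect
to $q$~\cite{GNS11}, and an $f(q)\cdot n^{o(q/\log q)}$ time algorithm would
refute the Exponential Time Hypothesis~\cite{CFHM20}. Feldman and
Ruhl~\cite{FR06} solved SCSS in $n^{2q+O(1)}$ time by a game in which forward
and backward tokens trace an in-tree and an out-tree simultaneously. The
difficulty in their proof is that tokens can block each other, and their Flip
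Lemma is needed to show that the game can always go on.

The main theorem of Such\'y~\cite[Theorem~2]{Suchy16} states that $q$-RST-P
can be solved in $O(2^{2q+4|T|}\cdot n^{2q+O(1)})$ time. The proof starts from
the Flip Lemma and adds a third kind of token. It then normalizes the optimal
plays, partly in an auxiliary graph, and simulates them in a second game by a
charging argument.

Feldmann and Marx~\cite{FM23} gave a different proof of fixed-parameter
tractability, which covers many more patterns of demands. They bound the
cutwidth and treewidth of minimal solutions and then search for a solution of
small treewidth by dynamic programming. For $q$-RST-P this takes
$2^{O(|T|+q\log q)}\cdot n^{O(q)}$ time, with a larger constant in the exponent
of $n$, so it does not give Such\'y's bound. Recently, Jabal Ameli et
al.~\cite{JKNW26} solved SCSS in $2^n\cdot n^{O(1)}$ time by combining ear
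decompositions with dynamic programming over subsets of $V$.

\paragraph*{Our Contribution}

We prove Such\'y's theorem without using any of the results above, and obtain
a better running time. The roots of a solution lie in a minimal strongly
connected subgraph, and the terminals hang from this subgraph on disjoint
out-trees. We build the subgraph one ear at a time. Since the part built so far
is strongly connected, each root needs only one path from it and one path back
to it. Hence at most $2q$ of its vertices matter for the future, and the others
can be forgotten. The resulting game has a single moving token. Nothing can
block it, and any ear decomposition yields a play, so no flips or
normalization are needed. The case $T=\emptyset$ is a short proof of the
$n^{2q+O(1)}$ bound of Feldman and Ruhl.

Several ingredients are borrowed. Finding a solution as a shortest path among
configurations is the method of Feldman and Ruhl~\cite{FR06}. Serving a set of
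terminals in one move, at the price of a Steiner tree, is due to
Such\'y~\cite{Suchy16}. Feldmann and Marx~\cite{FM23} also split a solution
into a minimal core and a forest. Ear decompositions are
classical~\cite{BG09}, and the closest algorithmic use we know is
in~\cite{JKNW26}. What we add is the bound of Lemma~\ref{lem:boundary} and the
game based on it. The hardness result and the planar algorithm
of~\cite{Suchy16} are not treated here.

\paragraph*{Organization of the paper}
Section~\ref{sec:pedestal} contains the whole proof of the main theorem.
Section~\ref{sec:trunk}, which that proof does not need, extends the game to
solutions with a trunk. Section~\ref{sec:concl} lists two open questions.

\section{Solutions with Pedestal}\label{sec:pedestal}

Call a set $W$ with $R\cup T\subseteq W\subseteq V$ \emph{feasible} if in
$G[W]$ every root reaches every vertex of $R\cup T$. The answer to the
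instance is the least size of a feasible set minus $|R\cup T|$.

\begin{theorem}\label{thm:main}
For every $q\ge 1$, $q$-RST-P can be solved in $O(3^{|T|}\cdot n^{2q+O(1)})$
time. The hidden constants depend on neither $q$ nor $|T|$.
\end{theorem}

We prove the structural bound in Subsection~\ref{sec:minimal}, turn it into a
game in Subsection~\ref{sec:game}, and solve the game in
Subsection~\ref{sec:algo}.

\subsection{Minimal Strongly Connected Subgraphs}\label{sec:minimal}

A graph $H$ is \emph{$R$-minimal} if it is strongly connected and contains
$R$, while no proper subgraph of $H$ has both properties. The \emph{boundary}
$\partial X$ of a subgraph $X$ of $H$ consists of those vertices of $X$ that
belong to $R$ or are incident with an arc of $H$ that is not in $X$.

\begin{lemma}\label{lem:boundary}
If $H$ is $R$-minimal and $X$ is a nonempty strongly connected subgraph of
$H$, then $|\partial X|\le 2|R|$.
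\end{lemma}

\begin{proof}
For each $r\in R$ choose in $H$ a shortest path from $V(X)$ to $r$ and a
shortest path from $r$ to $V(X)$. Each of these $2|R|$ paths has exactly one
vertex in $X$. Their union with $X$ is strongly connected and contains $R$, so
it equals $H$. Thus every root, and every arc of $H$ not in $X$, lies on one
of the paths. Therefore so does every vertex of $\partial X$, and each path
accounts for at most one such vertex.
\end{proof}

An \emph{ear} of $X$ is a path or cycle in $H$ with at least one arc that
starts and ends in $X$, but has no arc and no inner vertex in $X$. If $X$ is
strongly connected, it stays so when we add an ear. Moreover, if $H$ is
strongly connected, then every nonempty subgraph $X\neq H$ has an ear. Indeed,
some arc of $H$ not in $X$ has its tail in $X$, and we can follow this arc by
a shortest path from its head to $V(X)$. So we can grow $H$ from any of its
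vertices by adding ears.

\subsection{Ear Game}\label{sec:game}

For $v\in V$ and $D\subseteq T$, let $\tau(v,D)$ be the least number of arcs
of an out-tree in $G$ that is rooted at $v$ and contains $D$. We let
$\tau(v,D)=\infty$ if there is no such tree.

A \emph{configuration} is a tuple $(Z,v,w,D)$, where $Z\subseteq V$ is a set
of at most $2q$ \emph{marked} vertices, $v,w\in V$, and $D\subseteq T$. We
think of a token that stands on $v$ and is tracing an ear which must end at
$w$. The set $D$ holds the terminals served so far. From $(Z,v,w,D)$ the
following moves are possible.

\begin{enumerate}[(1)]
\item \emph{Step:} For an arc $(v,u)\in A$, go to $(Z,u,w,D)$. The cost is $0$
  if $u=w$ and $1$ otherwise.
\item \emph{Marking:} Remove a vertex from $Z$, or add $v$ to $Z$ provided
  that $|Z\cup\{v\}|\le 2q$. The cost is $0$.
\item \emph{Restart:} If $v=w$, go to $(Z,v',w',D)$ for any $v',w'\in Z$,
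  possibly equal. The cost is $0$.
\item \emph{Branch:} For $D'\subseteq T\setminus D$ with $\tau(v,D')<\infty$,
  go to $(Z,v,w,D\cup D')$. The cost is $\tau(v,D')$.
\end{enumerate}

Fix $r_0\in R$. A \emph{play} is a sequence of moves from
$(\{r_0\},r_0,r_0,\emptyset)$ to $(R,r_0,r_0,T)$. We show that a cheapest play
costs exactly one less than the size of a smallest feasible set. First we turn
plays into feasible sets.

\begin{lemma}\label{lem:sound}
If there is a play of cost $c$, then there is a feasible set of size at most
$c+1$.
\end{lemma}

\begin{proof}
Along the play we grow a set $W$, initially $\{r_0\}$, adding in each move at
most as many vertices as the move costs. In the configuration $(Z,v,w,D)$,
with $K=Z\cup\{v,w\}$, we maintain the following invariant.
\begin{equation}\label{eq:inv}\tag{I}
\parbox{0.85\textwidth}{$K\cup D\subseteq W$, and in $G[W]$ with an extra arc
$(v,w)$ every vertex of $K$ reaches every vertex of $K\cup D$.}
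\end{equation}
It holds at the start. We check the four kinds of moves.
\begin{enumerate}[(1)]
\item Add $u$ to $W$; if $u=w$, it is already there. The old extra arc $(v,w)$
  can be replaced by the arc $(v,u)$ of $G[W]$ followed by the new extra arc
  $(u,w)$. So all old connections survive. Moreover, $v$ reaches $u$ and $u$
  reaches $w$, so $u$ may join $K$.
\item The graph does not change and $K$ does not grow.
\item The old extra arc is a loop, so no connection depends on it, and $K$
  does not grow.
\item Add to $W$ the $\tau(v,D')$ non-root vertices of an optimal out-tree.
  Now $v$, and hence every vertex of $K$, reaches all of $D'$.
\end{enumerate}
At the end $K=R$, $D=T$, and the extra arc is a loop. Then \eqref{eq:inv} says
that $W$ is feasible.
\end{proof}

For the converse, we first let the token trace an $R$-minimal subgraph.

\begin{lemma}\label{lem:trace}
Let $H$ be an $R$-minimal subgraph of $G$. There is a sequence of moves of
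types (1)--(3) from $(\{r_0\},r_0,r_0,\emptyset)$ to $(R,r_0,r_0,\emptyset)$
that costs $|V(H)|-1$ and in which the token visits every vertex of $H$.
\end{lemma}

\begin{proof}
We grow $H$ from $r_0$ by adding ears. We show that for each graph $X$
obtained on the way, a configuration $(\partial X,y,y,\emptyset)$, for some
$y$, can be reached at cost $|V(X)|-1$ with all of $V(X)$ visited. This is
clear when $X$ is the single vertex $r_0$.

Let $X'$ arise from $X$ by adding an ear $P$ from $v$ to $w$. Both $v$ and $w$
are in $\partial X$, so we can restart to $(\partial X,v,w,\emptyset)$. Next
we unmark the vertices of $\partial X\setminus\partial X'$. Then we step along
$P$ to $w$, marking on the way the inner vertices of $P$ that belong to
$\partial X'$. By the definition of the boundary we have
$\partial X'\cap V(X)\subseteq\partial X$, so we arrive at
$(\partial X',w,w,\emptyset)$. The marked set is at all times contained in
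$\partial X$ or in $\partial X'$, and thus has size at most $2q$ by
Lemma~\ref{lem:boundary}. We have paid one for each inner vertex of $P$, that
is, $|V(X')|-|V(X)|$ in total.

Since $\partial H=R$, a last restart leads to $(R,r_0,r_0,\emptyset)$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $W$ is a feasible set, then there is a play of cost at most $|W|-1$.
\end{lemma}

\begin{proof}
The roots lie in one strongly connected component of $G[W]$, so $G[W]$ has an
$R$-minimal subgraph $H$. Run a breadth-first search in $G[W]$ from all
vertices of $H$ at once. It yields vertex-disjoint out-trees $O_x$, one rooted
at each $x\in V(H)$, which together contain $T$.

Take the sequence from Lemma~\ref{lem:trace}. For each $x\in V(H)$, insert at
the first visit to $x$ a branch move with $D'=T\cap V(O_x)$, which costs at
most $|V(O_x)|-1$. The other moves do not depend on $D$, so the result is a
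play. Its cost is at most
\[
|V(H)|-1+\sum_{x\in V(H)}\bigl(|V(O_x)|-1\bigr)
=\sum_{x\in V(H)}|V(O_x)|-1\le |W|-1.\qedhere
\]
\end{proof}

\subsection{The Algorithm}\label{sec:algo}

We first tabulate $\tau$ by the recurrence of Dreyfus and Wagner~\cite{DW71},
which we recall for completeness. With $d$ denoting distance in $G$, we have
$\tau(v,\emptyset)=0$, $\tau(v,\{t\})=d(v,t)$, and for $|D|\ge 2$
\[
\tau(v,D)=\min_{u\in V,\ \emptyset\neq D'\subsetneq D}
\bigl(d(v,u)+\tau(u,D')+\tau(u,D\setminus D')\bigr).
\]
The inequality $\le$ holds because the union of the path and the two trees
contains an out-tree rooted at $v$ that contains $D$. For $\ge$, descend from
$v$ in an optimal tree to the first vertex $u$ that is in $D$ or has at least
two children. Take $D'=\{u\}$ if $u\in D$, and otherwise let $D'$ be the part
of $D$ in the subtree of one child of $u$. As all leaves are in $D$, we have
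$\emptyset\neq D'\subsetneq D$. There are $3^{|T|}$ pairs
$D'\subseteq D\subseteq T$, so the table is filled in
$O(3^{|T|}\cdot n^{O(1)})$ time.

Next we build the directed graph whose vertices are the configurations and
whose arcs are the moves, weighted by their costs. Dijkstra's algorithm finds
the least cost $c$ of a play. By Lemmata~\ref{lem:sound}
and~\ref{lem:complete}, the answer is $c+1-|R\cup T|$, and the instance has no
solution if there is no play.

There are at most $n^{2q}+1$ choices of $Z$, and hence $O(n^{2q+2})$ triples
$(Z,v,w)$. Each triple gives rise to $O(2^{|T|}\cdot n^2)$ moves of types
(1)--(3) and to at most $3^{|T|}$ moves of type (4), one for each pair of
disjoint sets $D,D'\subseteq T$. So the graph has size
$O(3^{|T|}\cdot n^{2q+4})$. Since $q,|T|\le n$, building and searching it
takes $n^{O(1)}$ time per vertex and arc. This proves
Theorem~\ref{thm:main}.\qed

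\medskip
The proof of Lemma~\ref{lem:sound} recovers an optimal solution from an
optimal play. Nonnegative vertex weights require no new argument. We charge a
step onto $u\neq w$ the weight of $u$, measure paths and out-trees by the
weight of their vertices other than the initial one, and replace the additive
$1$ by the weight of $r_0$.

\section{Solutions with Trunk}\label{sec:trunk}

Such\'y also considered a variant in which the roots need not reach each
other, and solved it in $O(2^{2q+4|T|}\cdot n^{3q+O(1)})$
time~\cite[Theorem~3]{Suchy16}.

\taskbox{\textsc{$q$-Root Steiner Tree with Trunk} ($q$-RST-T)}
{A directed graph $G=(V,A)$, a set $R\subseteq V$ of $q\ge 1$ roots, and a set
$T\subseteq V$ of terminals.}
{Compute the least size of a set $S\subseteq V$ such that some vertex of
$G[R\cup S\cup T]$ is reached in this graph from every root and reaches every
terminal.}

As in~\cite{Suchy16}, we separate from the solution the in-trees that lead
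from the roots to a strongly connected part. The extra factor $n^q$ there
comes from guessing where these trees end. In the ear game they can be
attached as the token passes by.

\begin{theorem}\label{thm:trunk}
For every $q\ge 1$, $q$-RST-T can be solved in
$O(3^{q+|T|}\cdot n^{2q+O(1)})$ time.
\end{theorem}

\begin{proof}
Extend the configurations to $(Z,v,w,D,Q)$ with $Q\subseteq R$. Moves (1)--(4)
leave $Q$ unchanged. A new move (5) adds to $Q$ a set
$Q'\subseteq R\setminus Q$. Its cost is the least number of arcs of an in-tree
rooted at $v$ that contains $Q'$, and it is allowed if such a tree exists. A
play now leads from $(\{x\},x,x,\emptyset,\emptyset)$ to $(Z,x,x,T,R)$, for
any $x$ and $Z$. We claim that a cheapest play again costs one less than the
least size of a set $W=R\cup S\cup T$ with $S$ as in the problem.

Given a play of cost $c$, follow the proof of Lemma~\ref{lem:sound} starting
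with $W=\{x\}$. Strengthen \eqref{eq:inv} by requiring that $Q\subseteq W$ and
that every vertex of $K\cup Q$ reach every vertex of $K\cup D$. Moves (1)--(4)
preserve this for the same reasons as before, and in move (5) we add the
non-root vertices of the in-tree to $W$. At the end $|W|\le c+1$, and in
$G[W]$ every root reaches $x$ and $x$ reaches every terminal.

Conversely, suppose that in $G[W]$ every root reaches $y$ and $y$ reaches
every terminal. Let $C$ be the vertex set of the strongly connected component
of $y$ in $G[W]$. A backward breadth-first search from $C$ in $G[W]$ yields
vertex-disjoint in-trees $I_x$, one rooted at each $x\in C$, which together
contain $R$. Let $R^*$ be the set of those $x$ for which $I_x$ meets $R$, so
that $1\le|R^*|\le q$. Let $H$ be an $R^*$-minimal subgraph of $G[C]$, and let
$O_x$, $x\in V(H)$, be vertex-disjoint out-trees in $G[W]$ containing $T$, as
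in the proof of Lemma~\ref{lem:complete}. All vertices of the out-trees are
reachable from $y$ in $G[W]$. The non-root vertices of the in-trees are not,
because they reach $y$ and lie outside $C$.

Apply Lemma~\ref{lem:trace} with $R^*$ in place of $R$ and any $r_0\in R^*$;
its proof needs only $|R^*|\le q$. Insert the branch moves as before. At the
first visit to each $x\in R^*$, insert also a move (5) with
$Q'=R\cap V(I_x)$. This gives a play of cost at most
\[
\sum_{x\in V(H)}|V(O_x)|-1+\sum_{x\in R^*}\bigl(|V(I_x)|-1\bigr)\le |W|-1,
\]
which proves the claim.

The costs of the moves of type (5) are given by the recurrence of
Subsection~\ref{sec:algo}, applied to $R$ in the reversed graph. The graph of
configurations has size $O(3^{q+|T|}\cdot n^{2q+4})$, and we run Dijkstra's
algorithm once for each of the $n$ starting configurations.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:concl}

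The term $2q$ in the exponent has a direct explanation: each root needs one
path from the strongly connected part already built and one path back to it.
The bound of Lemma~\ref{lem:boundary} is tight for every $q\ge 2$. To see
this, let $X$ be a cycle $b_1,a_1,\dots,b_q,a_q$ and add for each $i$ an ear
$a_i,r_i,b_i$ through a root $r_i$. The algorithm, however, needs only one
good way of building the solution. Can a careful choice of the ears lower the
coefficient of $q$? It would also be interesting to know whether ears lead to
an equally short proof of the $n^{O(\sqrt q)}$ dependence known for planar
graphs~\cite{CFHM20,Suchy16}.

\end{document}
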